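\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\ii{\mathrm{i}}
\def\ty{\tilde y}
\def\eps{\varepsilon}
\def\cJ{\mathcal{J}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Quasi-local integrability of the Inozemtsev spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct commuting $k$-body charges $Q_k$, $k\ge2$, of the Inozemtsev chain whose couplings decay exponentially, uniformly in the length, and which survive the thermodynamic limit. We prove that, together with the total spin, they span all exponentially decaying few-body charges of the infinite chain. Their short-range limits give all local charges of the Heisenberg chain. As an application, energy transport at infinite temperature is ballistic.
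\end{abstract}

\maketitle

\section{Introduction}

Place $n$ spins with state space $U=\C^m$, $m\ge2$, on the ring $\Z/n$. Inozemtsev's Hamiltonian \cite{I1} is
\begin{equation}\label{ham}
H_n=\sum_{i<j}J_n(i-j)P_{ij}\,,\qquad J_n(x)=\wp(x)-\wp(n/2)\,,
\end{equation}
where $P_{ij}$ exchanges two spins and $\wp$ has periods $n$ and $\ii\pi/\alpha$, $\alpha>0$. The subtracted constant only changes $H_n$ by a central element of $\C S_n$. For $n\to\infty$ the coupling tends to $J_\infty(x)=\alpha^2/\sinh^2\alpha x$. The limits $\alpha\to0$ and $\alpha\to\infty$ give the Haldane--Shastry and Heisenberg chains.

Inozemtsev \cite{I2,I3} found a family of operators commuting with $H_n$, and the first two were shown to commute with each other in \cite{DI}. Chalykh \cite{C24} proved integrability by producing a commuting family from elliptic Dunkl operators; see \cite{CM,KL} for anisotropic and $q$-deformed versions, and \cite{TH} for the Haldane--Shastry case. These theorems concern a fixed $n$. They do not provide what integrability means for the Heisenberg chain, namely infinitely many commuting sums of \emph{local} densities \cite{L,GM}. Indeed, the two higher charges computed in \cite{C24} have three-spin couplings that do not decay with distance, and Inozemtsev's operators of order four and higher have couplings that grow with $n$ (see Section~\ref{ex}).

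Here we prove integrability in this stronger sense, and show that the hierarchy obtained is complete. The results hold for all $m\ge2$ and $\alpha>0$.
\begin{enumerate}
\item There are explicit commuting operators $Q_2=-H_n,Q_3,Q_4,\dots$, where $Q_k$ is a sum of cyclic permutations $\gamma$ of at most $k$ spins, with coefficients bounded by $(4e^\alpha)^ke^{-2\alpha\diam\gamma}$ for every $n$ (Theorem~\ref{finite}). They converge to commuting charges of the infinite chain (Theorem~\ref{infinite}).
\item Every exponentially decaying $k$-body charge of the infinite chain is a linear combination of $Q_2,\dots,Q_k$ and the total spin (Theorem~\ref{complete}). No translation or $SU(m)$ symmetry is assumed, and the rate of decay may be arbitrarily small.
\item Every local charge of the Heisenberg chain is, up to the total spin, a limit of combinations of the $Q_k$ as $\alpha\to\infty$ (Theorem~\ref{heis}).
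\item The energy current is not conserved, but its Drude weight at infinite temperature is positive (Theorem~\ref{drude}).
\end{enumerate}

For commutativity we use the Dunkl operator method of \cite{EFMV,C19} and the freezing argument of \cite{P,C24}. Carried out explicitly, these lead to a generating function of Inozemtsev's operators. Locality comes from dividing that function by a monomer--dimer partition function. For completeness we start, as Shiraishi \cite{Sh} does for short-range chains, from the top-order part of the conservation law. The long-range tails are handled by restricting this equation to a sparse sublattice, where it is a small perturbation of the Heisenberg one, and then propagating the result to all of $\Z$. The classification says nothing about charges of unbounded body number, or about the case $\alpha=0$.

\section{Elliptic Dunkl operators}

\subsection{}
Let $\Gamma=n\Z+(\ii\pi/\alpha)\Z$, with Weierstrass functions $\sigma,\zeta,\wp$. In this section $J=J_n$ and $[n]=\{1,\dots,n\}$. The function
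\[
\phi(\mu,x)=\frac{\sigma(\mu+x)}{\sigma(\mu)\sigma(x)}
\]
has residue $1$ at $\mu=0$ and satisfies
\begin{equation}\label{phi}
\phi(\mu,x)\phi(\mu,-x)=J(\mu)-J(x)\,,\qquad \phi(\mu+\omega,x)=e^{\eta x}\phi(\mu,x)\,,
\end{equation}
where $\omega\in\Gamma$ and $\eta=\zeta(\mu+\omega)-\zeta(\mu)$.

We work in the crossed product of $S_n$ with differential operators in $x_1,\dots,x_n$, so that $wx_iw^{-1}=x_{w(i)}$. Transpositions are denoted by $s_{ij}$. Given parameters $\lambda_1,\dots,\lambda_n$, put $r_{ij}=\phi(\lambda_i-\lambda_j,x_i-x_j)s_{ij}$. The elliptic Dunkl operators $\hbar\partial_i+\sum_{j\ne i}r_{ij}$ commute with each other \cite{BFV}. We shift them by scalars:
\[
\ty_i=a_i+\sum_{j\ne i}r_{ij}\,,\qquad a_i=u+\hbar\partial_i-\hbar\zeta(z+\lambda_i)\,.
\]
Thus all $\ty_i$, for all values of $u$ and $z$, commute. By \eqref{phi}, we have $r_{ij}r_{ji}=J(x_i-x_j)-J(\lambda_i-\lambda_j)$.

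\subsection{}
A \emph{matching} $\pi$ of a set $S$ is a collection, possibly empty, of disjoint pairs in $S$. We write $S\setminus\pi$ for the unmatched elements. For $S\subset[n]$ let
\[
h_S(x,p)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}J(x_i-x_j)\prod_{i\in S\setminus\pi}p_i\,,
\]
summed over the matchings of $S$. This is the familiar form of the Calogero--Moser Hamiltonians \cite{OS}. Following \cite{C19}, we substitute the Dunkl operators into it and set $E_S=h_S(\lambda,\ty)$. For $w\in S_n$, let $\Fix w$ be the set of fixed points, $\supp w$ its complement, and $\nu(w)$ the number of cycles of length at least $2$.

\begin{prop}\label{formula}
We have
\begin{equation}\label{E}
E_{[n]}=\sum_{w\in S_n}(-\hbar)^{\nu(w)}\prod_{i\in\supp w}\phi(z+\lambda_i,\,x_i-x_{w(i)})\ h_{\Fix w}(x,a)\ w\,.
\end{equation}
\end{prop}

Related identities are the elliptic Pieri formula of \cite{KM}, for Dunkl operators without derivatives, and \cite[Proposition 4.1]{CM}. The proof needs two lemmas. The first is a variant of the regularity results in \cite{EFMV,C19}.

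\begin{lemma}\label{reg}
As a function of $\lambda$, $E_{[n]}$ has only simple poles, along the divisors $z+\lambda_i\in\Gamma$. Also, the shift $\lambda_b\mapsto\lambda_b+\omega$, $\omega\in\Gamma$, conjugates $E_{[n]}$ by $e^{\eta x_b}$.
\end{lemma}

\begin{proof}
By \eqref{phi}, the shift conjugates each $\ty_i$ by $e^{\eta x_b}$. So it remains to prove regularity at a generic point of the hyperplane $t:=\lambda_b-\lambda_c=0$.

Write $s=s_{bc}$, $\ty_b=s/t+B$ and $\ty_c=-s/t+C$. Here $B$ and $C$ are regular, and $sC=Bs$ at $t=0$. Hence $\ty_b+\ty_c$, $t\ty_c$ and $\ty_b\ty_c+J(t)$ are regular. With $K=[n]\setminus\{b,c\}$ and $F(\mu)=\sum_{d\in K}J(\mu-\lambda_d)E_{K\setminus d}$, we have
\[
E_{[n]}=\bigl(\ty_b\ty_c+J(t)\bigr)E_K+(\ty_b+\ty_c)F(\lambda_c)+\ty_c\bigl(F(\lambda_b)-F(\lambda_c)\bigr)+F',
\]
where $F'$ collects the matchings that pair both $b$ and $c$ with elements of $K$. Each summand is regular.
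\end{proof}

\begin{lemma}\label{graph}
Expand $E_S=\sum_w e_ww$. If $w$ fixes $S$ pointwise, then $e_w=0$ unless $w=1$, and $e_1=h_S(x,a)$.
\end{lemma}

\begin{proof}
Let $K\subset S$. A term of $\prod_{i\in K}\ty_i$ is a choice, for each $i\in K$, of either $a_i$ or some $r_{ij}$. Draw an edge $\{i,j\}$ for each $r_{ij}$ chosen. Consider a connected component with $v\ge2$ vertices. Its edges are contributed by distinct vertices lying in $K$, so it has $v-1$ or $v$ edges.

If there are $v-1$ edges, the product of the corresponding transpositions is a $v$-cycle, which moves a point of $S$. If there are $v$ edges, all vertices lie in $S$. The product then has at most two cycles, because $v-1$ of the factors merge cycles. It can therefore fix all vertices only if $v=2$, and the component then contributes $r_{ij}r_{ji}$.

So the terms that fix $S$ pointwise add up to
\[
\sum_\pi\prod_{\{i,j\}\in\pi}\bigl(J(x_i-x_j)-J(\lambda_i-\lambda_j)\bigr)\prod_{i\in K\setminus\pi}a_i\,,
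\]
with $\pi$ running over the matchings of $K$. When this is inserted into $h_S(\lambda,\ty)$, the terms $J(\lambda_i-\lambda_j)$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Fix $w$, and let $\supp w=\{b_1,\dots,b_r\}$ and $S=\Fix w$. Take residues of $E_{[n]}$ successively at $\lambda_{b_1}=-z,\dots,\lambda_{b_r}=-z$. At step $j$ the only singular factor is $\ty_{b_j}$, which we write on the left. Its residue is $-\hbar+\sum_{i<j}s_{b_ib_j}$. By Jucys's identity \cite{J}, the iterated residue is
\[
\prod_{j=1}^r\Bigl(-\hbar+\sum_{i<j}s_{b_ib_j}\Bigr)E_S=\sum_{v}(-\hbar)^{\#\text{cycles of }v}\,v\,E_S\,,
\]
where $v$ runs over the permutations of $\supp w$ and $E_S$ is evaluated at $\lambda_{b_1}=\dots=\lambda_{b_r}=-z$. By Lemma \ref{graph}, the coefficient of $w$ here is $(-\hbar)^{\nu(w)}h_S(x,a)$. The right-hand side of \eqref{E} gives the same result.

Let $\Delta_0$ be the difference between the coefficients of $w$ on the two sides of \eqref{E}. Let $\Delta_j$ be the residue of $\Delta_{j-1}$ at $\lambda_{b_j}=-z$. We have shown that $\Delta_r=0$.

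Suppose $\Delta_j=0$, and put $b=b_j$. By Lemma \ref{reg}, $\Delta_{j-1}$ is entire in $\lambda_b$, and the shift by $\omega$ takes it to $e^{\eta x_b}\Delta_{j-1}e^{-\eta x_{w(b)}}$. Divide a coefficient of its principal symbol by $\phi(\lambda_b,x_b-x_{w(b)})$. For generic $x$, the quotient is an elliptic function of $\lambda_b$ with at most one simple pole and with a zero at $\lambda_b=0$. It therefore vanishes, so $\Delta_{j-1}=0$. By induction $\Delta_0=0$.
\end{proof}

\section{Charges of the finite chain}

\subsection{}
Put
\[
f_\infty(x)=\frac{\alpha}{\sinh\alpha x}\,,\qquad f_n(x)=\sum_{l\in\Z}f_\infty(x+ln)\,.
\]
The function $f_n$ is odd, $n$-periodic, and changes sign under $x\mapsto x+\ii\pi/\alpha$. Comparing poles and multipliers gives
\[
f_n^2=J_n\,,\qquad \phi(n/2,x)=e^{\zeta(n/2)x}f_n(x)\,.
\]
For $0<r\le n/2$, the series $f_n(r)=f_\infty(r)-f_\infty(n-r)+f_\infty(n+r)-\cdots$ is alternating with non-increasing terms. Hence, for integer $r$ in this range,
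\begin{equation}\label{fbound}
0\le f_n(r)\le f_\infty(r)\le\min\{1/r,\ e^{-\alpha(r-1)}\}\,,\qquad \lim_{n\to\infty}f_n(r)=f_\infty(r)\,.
\end{equation}
In this section and the next we also allow $\alpha=0$, with $f_\infty(x)=1/x$ and $f_n(x)=\frac\pi n\cot\frac{\pi x}n$. This is the Haldane--Shastry chain.

\subsection{}
By a \emph{cycle} $\gamma$ we mean a cyclic permutation of $|\gamma|\ge2$ sites, acting on $U^{\otimes n}$. We write $\gamma^c$ for the set of remaining sites, $d(i,j)$ for the distance on the ring, and $\diam\gamma$ for the diameter of $\supp\gamma$. Define
\[
f_\gamma=\prod_{i\in\supp\gamma}f_n(\gamma(i)-i)\,,\qquad M_S(t)=\sum_{\pi}\prod_{\{i,j\}\in\pi}tJ_n(i-j)\,,
\]
where $\pi$ runs over the matchings of $S\subset\Z/n$. Let $M=M_{\Z/n}$. The charges $Q_k$ are the Taylor coefficients of
\begin{equation}\label{Q}
Q(v)=\sum_\gamma v^{|\gamma|}f_\gamma\,\frac{M_{\gamma^c}(v^2)}{M(v^2)}\,\gamma=\sum_{k\ge2}v^kQ_k\,.
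\end{equation}
They are translation invariant and $SU(m)$-invariant. Also $Q_2=-H_n$, and $Q_k^*=(-1)^kQ_k$ since $f_{\gamma^{-1}}=(-1)^{|\gamma|}f_\gamma$. Write $Q_k=\sum_{|\gamma|\le k}c_k(\gamma)\gamma$.

\begin{theorem}\label{finite}
For all $n\ge3$ and $\alpha\ge0$ the operators $Q_k$ commute with each other. Their coefficients satisfy
\begin{equation}\label{bounds}
|c_k(\gamma)|\le4^k|f_\gamma|\le(4e^\alpha)^ke^{-2\alpha\diam\gamma}\,,\qquad \sum_{\gamma:\ i\in\supp\gamma}|c_k(\gamma)|\le(8k)^k
\end{equation}
for every site $i$.
\end{theorem}

\subsection{}
We first prove commutativity. By continuity we may take $\alpha>0$. In \eqref{E}, put $\lambda=0$ and $z=n/2$, and absorb $\hbar\zeta(z)$ into $u$. The exponential factors in $\phi(n/2,\cdot)$ cancel around each cycle. We obtain $S_n$-invariant elements that commute for different values of $u$.

On $S_n$-invariant elements, the map $\sum e_ww\mapsto\sum e_w\otimes w^{-1}$ is an algebra homomorphism to $\C S_n$-valued differential operators \cite[Lemma 4.1]{C24}. Hence the operators
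\[
\sum_w(-\hbar)^{\nu(w)}\prod_{i\in\supp w}f_n(x_{w(i)}-x_i)\ h_{\Fix w}(x,u+\hbar\partial)\otimes w=D(u)-\hbar B(u)
\]
commute. Here $D(u)$ is the scalar term $w=1$. The classical limits ($\hbar\partial_i\mapsto p_i$, $\hbar\mapsto0$) of $D(u)$ and $B(u)$ are
\[
h(u)=h_{[n]}(x,u+p)\,,\qquad b(u)=\sum_\gamma\prod_{i\in\supp\gamma}f_n(x_{\gamma(i)}-x_i)\ h_{\gamma^c}(x,u+p)\,\gamma\,.
\]
Expand $[D(u)-\hbar B(u),D(u')-\hbar B(u')]=0$. All terms other than the scalar $[D(u),D(u')]$ are divisible by $\hbar^2$, so that one is as well. Dividing by $\hbar^2$ and taking the classical limit gives
\begin{equation}\label{freeze}
[b(u),b(u')]=\{h(u),b(u')\}+\{b(u),h(u')\}+\text{scalar}\,.
\end{equation}

Now evaluate at $x_j=j$, $p=0$. The function $h(u)$ is symmetric, $n$-periodic in each $x_j$, and invariant under a common shift of all $x_j$. So at this point $\partial h/\partial p_j$ and $\partial h/\partial x_j$ do not depend on $j$, and the latter vanish since their sum is zero. We also have $\sum_j\partial b/\partial x_j=0$. Both Poisson brackets in \eqref{freeze} therefore vanish. A commutator in $\C S_n$ that is a scalar has to be zero, so $b(u)$ and $b(u')$ commute. Finally, at this point $h_S=u^{|S|}M_S(u^{-2})$, and so $b(u)/h(u)=Q(1/u)$.

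\subsection{}
For the estimates we use the monomer--dimer recursion, as in \cite{HL}. For $i\notin A$, put $G_{A,i}=M_{A^c\setminus i}/M_{A^c}$. Sorting matchings by the partner of $i$ gives
\begin{equation}\label{rec}
G_{A,i}(t)=\Bigl(1+t\sum_{j\notin A\cup i}J_n(i-j)\,G_{A\cup i,\,j}(t)\Bigr)^{-1}.
\end{equation}
By \eqref{fbound}, $\sum_{j\neq i}J_n(i-j)\le\pi^2/3<4$. Downward induction on $|A|$ shows that $G_{A,i}$ is holomorphic, with $|G_{A,i}|\le2$, for $|t|\le1/16$.

If $\supp\gamma=\{i_1,\dots,i_r\}$, then
\begin{equation}\label{prod}
M_{\gamma^c}/M=\prod_{l=1}^rG_{\{i_1,\dots,i_{l-1}\},\,i_l}\,.
\end{equation}
Cauchy's estimate on $|v|=1/4$ now gives $|c_k(\gamma)|\le2^r4^{k-r}|f_\gamma|\le4^k|f_\gamma|$. The steps of $\gamma$ have total length at least $2\diam\gamma$, so \eqref{fbound} yields the exponential bound.

For the last bound, let $g(x)=1/d(x,0)$ for $x\ne0$, let $g(0)=0$, and let $\varrho=r/(r-1)$. By Young's inequality,
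\begin{equation}\label{young}
\sum_{|\gamma|=r,\ i\in\supp\gamma}|f_\gamma|\le g^{*r}(0)\le\|g\|_{\ell^\varrho}^r\le(2r)^{r-1}.
\end{equation}
Summing over $2\le r\le k$ finishes the proof of Theorem \ref{finite}. \qed

\section{The infinite chain}

\subsection{}
Let $\g=\mathfrak{sl}_m$. We write $\tr$ for the normalised trace and use the norm $\|a\|=(\tr a^*a)^{1/2}$. For a finite set of sites $X$ there is an orthogonal decomposition $\End U^{\otimes X}=\bigoplus_{Y\subset X}\g^{\otimes Y}$.

A \emph{$k$-body interaction} on $\Z$ is a family $\Phi(Y)\in\g^{\otimes Y}$, indexed by $Y\subset\Z$ with $1\le|Y|\le k$, such that $\sup_i\sum_{Y\ni i}\|\Phi(Y)\|<\infty$. We call it \emph{quasi-local} if
\[
\|\Phi(Y)\|\le Ke^{-\mu\diam Y}\qquad\text{for some }K,\mu>0\,.
\]
We call it \emph{local} if, in addition, $\Phi(Y)=0$ whenever $\diam Y$ is large.

Consider a formal sum of operators, each acting on at most $k$ sites, whose norms satisfy the same summability condition. It defines an interaction: decompose each term, regroup, and drop the constants. In this way $\sum_{X\cap Y\ne\varnothing}[\Phi(X),\Psi(Y)]$ defines the commutator $[\Phi,\Psi]$. A \emph{charge} is an interaction that commutes with the Hamiltonian. For example, the components $\sum_iA^{(i)}$, $A\in\g$, of the \emph{total spin} are charges of $H=\sum_{i<j}J_\infty(i-j)P_{ij}$.

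\begin{theorem}\label{infinite}
Let $\alpha\ge0$. For each cycle $\gamma$ in $\Z$, the coefficient $c_k(\gamma)$ has a limit as $n\to\infty$. The limits satisfy \eqref{bounds} and define $k$-body interactions $Q_k$ on $\Z$, which commute with each other and include $Q_2=-H$. For $\alpha>0$ they are quasi-local.
\end{theorem}

\begin{proof}
Identify $\Z/n$ with the integers in $(-n/2,n/2]$. By \eqref{rec}, the coefficient of $t^l$ in $G_{A,i}$ is a polynomial in the sums $\sum_jJ_n(i-j)[t^{l'}]G_{A\cup i,j}$ with $l'<l$. These coefficients are bounded uniformly in $n$, $A$ and $j$, and $J_n(r)\le r^{-2}$. By induction on $l$ and dominated convergence, they have limits. The limits solve \eqref{rec} on $\Z$, with $J_\infty$ in place of $J_n$. By \eqref{prod} the $c_k(\gamma)$ converge, and the bounds pass to the limit.

The number of cycles of length at most $k$ and diameter $D$ through a given site is polynomially bounded in $D$. So for $\alpha>0$ we get $\|Q_k(Y)\|\le Ke^{-\alpha\diam Y}$.

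To prove commutativity, fix a finite set $Y$ and a site $i\in Y$. On the ring, the $Y$-component of $\sum c_k(\gamma)c_l(\gamma')[\gamma,\gamma']$ is zero. Only overlapping pairs of cycles, one of which moves $i$, contribute to it. Replace one factor $g$ in \eqref{young} by its restriction to $d(x,0)>D$. This shows that the cycles through a given site which have a step longer than $D$ have total weight tending to $0$ as $D\to\infty$, uniformly in $n$. The same then holds for the contributing pairs that have such a step. The remaining pairs lie within distance $(k+l)D$ of $i$. Letting $n\to\infty$ and then $D\to\infty$ gives $[Q_k,Q_l](Y)=0$.
\end{proof}

\subsection{}
From now on $\alpha>0$, and $Q_k$ refers to the infinite chain unless stated otherwise. Ordering the sites from left to right, we identify $a\in\g^{\otimes Y}$, $|Y|=k$, with the multilinear form $\Tr(a\cdot A_1\otimes\dots\otimes A_k)$ on $\g$. Let
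\[
N_k(A_1,\dots,A_k)=\Tr\bigl(A_1[A_2,[\dots[A_{k-1},A_k]\dots]]\bigr)\,.
\]
This form is nonzero because $[\g,\g]=\g$. It is the leading term of the Heisenberg charges, cf.~\cite{GM}.

\begin{lemma}\label{top}
For an integer $R\ge1$ we have, as $\alpha R\to\infty$,
\[
Q_k(\{R,2R,\dots,kR\})=(2\alpha)^ke^{-2\alpha R(k-1)}\bigl(\pm N_k+o(1)\bigr)\,.
\]
In particular, for each $\alpha>0$ the interactions $Q_2,Q_3,\dots$ are linearly independent.
\end{lemma}

\begin{proof}
Only the $k$-cycles on these sites contribute, and for them $c_k(\gamma)=f_\gamma$. The form of such a cycle is the trace of the product of the $A_i$ in the corresponding cyclic order. The dominant cycles have the least total length, which means that they rise from the first site to the last and then descend. Up to a common sign, the sign of $f_\gamma$ is $(-1)^l$, where $l$ is the number of intermediate sites visited during the descent. This is exactly the expansion of the nested commutator.
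\end{proof}

\section{Completeness}

\begin{theorem}\label{complete}
Let $\alpha>0$ and $m\ge2$. Every quasi-local $k$-body charge of $H$ is a linear combination of $Q_2,\dots,Q_k$ and the components of the total spin. Hence these charges form a space of dimension $k-1+\dim\g$.
\end{theorem}

The proof occupies this section.

\subsection{}
Define $\Delta(A)=[P_{12},A\otimes1]=-[P_{12},1\otimes A]$. This is an injective map $\g\to\g\otimes\g$, and under our identification it is dual to the Lie bracket.

Let $\Phi$ be a $k$-body charge of $\sum_{i<j}J(i-j)P_{ij}$, for some even summable function $J$. The components of the commutator on sets $X$ with $|X|=k+1$ involve only the $k$-body part of $\Phi$. Their vanishing reads
\begin{equation}\label{topeq}
\sum_{j\in X}\bigl[H^X_j,\Phi(X\setminus j)\bigr]=0\,,\qquad H_j^X=\sum_{i\in X\setminus j}J(i-j)P_{ij}\,.
\end{equation}
For $k=1$ this says $J(i-j)\Delta(\Phi(i)-\Phi(j))=0$. So if $J(1)\ne0$, the one-body charges are exactly the components of the total spin. In what follows $k\ge2$.

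Let $a\in\g^{\otimes X\setminus j}$. Then $P_{ij}aP_{ij}$ is orthogonal to $a$, so $\|[P_{ij},a]\|=\sqrt2\,\|a\|$. Consequently,
\begin{equation}\label{upper}
\|[H^X_j,a]\|\le\sqrt2\,k\max_{i\in X\setminus j}|J(i-j)|\,\|a\|\,.
\end{equation}
If one coupling in $H_j^X$ equals $J_0>0$ and the others are at most $J_0/2k$ in modulus, then also
\begin{equation}\label{lower}
\|[H^X_j,a]\|\ge J_0\|a\|/\sqrt2\,.
\end{equation}

\subsection{}
We write $\Delta_L$ and $\Delta_R$ for $\Delta$ applied to the first and to the last factor of a tensor. By invariance of the trace form, $\Delta_LN_k=\Delta_RN_k=N_{k+1}$.

\begin{lemma}\label{chain}
Suppose $a_1,\dots,a_k\in\g^{\otimes k}$ satisfy $\Delta_Ra_x=\Delta_La_{x+1}$ for $1\le x<k$. Then all $a_x$ equal the same multiple of $N_k$.
\end{lemma}

\begin{proof}
Let $k=2$. Write $a_1(A,B)=\Tr(T(A)B)$ and $a_2(A,B)=\Tr(S(A)B)$ with $T,S\in\End\g$. The equation becomes $[T(A),B]=S([A,B])$. So $T(A)$ commutes with the centraliser of $A$ and is therefore a polynomial in $A$. If $A$ is nilpotent of rank one, it follows that $T(A)\in\C A$. Such matrices form an irreducible variety, which must then lie in a single eigenspace of $T$. They span $\g$, so $T$ is a scalar, and $S$ is the same scalar.

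Let $k\ge3$. The tensor $\Delta_Ra_x=\Delta_La_{x+1}$ lies in $\Delta\g\otimes\g^{\otimes(k-3)}\otimes\Delta\g$. Since $\Delta$ is injective, there is $b_x\in\g^{\otimes(k-1)}$ with $a_x=\Delta_Lb_x$ and $a_{x+1}=\Delta_Rb_x$. Then $\Delta_Rb_x=\Delta_Lb_{x+1}$ for $1\le x<k-1$, and we conclude by induction.
\end{proof}

The next statement shows that this rigidity persists when the coupling has small tails.

\begin{prop}\label{small}
There is $\eps_0=\eps_0(k,m)>0$ with the following property. Let $0<\eps\le\eps_0$, and suppose that $J(1)=1$ and $|J(r)|\le\eps^{r-1}$ for $r\ge2$. Then the solutions of \eqref{topeq} with $\sup_{|Y|=k}\eps^{-\diam Y}\|\Phi(Y)\|<\infty$ form a space of dimension at most one.
\end{prop}

\begin{proof}
Put $a_x=\Phi(\{x-k+1,\dots,x\})$. It is enough to show that $\Phi=0$ if $a_0$ is orthogonal to $N_k$. Below, $C$ stands for constants depending only on $k$ and $m$, and we assume $\eps\le1/2k$.

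Let $e(Y)=\diam Y-k+1$ be the number of holes in $Y$, and put
\[
\beta(Y)=\eps^{-e(Y)}\,2^{-|\max Y|}\,\|\Phi(Y)\|\,.
\]
Let $B<\infty$ be the supremum of $\beta(Y)$ over all $k$-element sets, and let $B_0$ be its supremum over intervals.

First we bound $B$ in terms of $B_0$. Apply \eqref{topeq} to $X=Y\cup\{\max Y+1\}$. By \eqref{upper} and \eqref{lower},
\[
\|\Phi(Y)\|\le2k\sum_{l\in Y}\eps^{d_l-1}\|\Phi(X\setminus l)\|\,,
\]
where $d_l$ is the distance from $l$ to $X\setminus l$. If $l\ne\min Y$, then $e(X\setminus l)=e(Y)+1$. If $l=\min Y$, then the set $Y'=X\setminus l$ has $e(Y')=e(Y)-(d_l-1)$. Therefore
\[
\beta(Y)\le4k\,\beta(Y')+4k^2\eps B\,.
\]
After $k-1$ applications of $Y\mapsto Y'$, any set becomes an interval. So $B\le C(B_0+\eps B)$.

Next we bound $B_0$. Apply \eqref{topeq} to $X=\{x-k+1,\dots,x+1\}$. All terms but two contain either a set with a hole or a coupling $J(r)$ with $r\ge2$. Hence
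\[
\|\Delta_Ra_x-\Delta_La_{x+1}\|\le C\eps B\,2^{|x|}\,.
\]
Lemma \ref{chain} describes the kernel of a fixed linear map between finite-dimensional spaces. It follows that $(a_x,\dots,a_{x+k-1})$ lies within $C\eps B2^{|x|}$ of the line $\C(N_k,\dots,N_k)$. Thus $\|a_{x+1}-a_x\|\le C\eps B2^{|x|}$ for all $x$. Since $a_0\perp N_k$, also $\|a_0\|\le C\eps B$. Summing a geometric series gives $B_0\le C\eps B$.

Altogether $B\le C\eps B$, so $B=0$ for small $\eps$.
\end{proof}

\subsection{}
Now let $J=J_\infty$, and let $\Phi$ be a quasi-local $k$-body charge with decay rate $\mu$. We may assume $\mu\le\alpha$. Choose an integer $R$ so large that $\eps=e^{-\mu R}$ satisfies $\eps\le\eps_0$ and $2k^2\eps<1$, and that $Q_k(\{R,\dots,kR\})\ne0$ (Lemma \ref{top}).

The equations \eqref{topeq} with $X\subset R\Z$ involve only subsets of $R\Z$. After rescaling, they are the equations for the coupling
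\[
J(Rr)/J(R)\le e^{-2\alpha R(r-1)}\le\eps^{r-1}\,.
\]
So Proposition \ref{small} applies to the restrictions of both $\Phi$ and $Q_k$. Subtracting a multiple of $Q_k$, we may assume that $\Phi$ vanishes on all $k$-element subsets of $R\Z$.

\begin{lemma}\label{propagate}
Under this assumption, $\Phi(Y)=0$ for every $k$-element set $Y\subset\Z$.
\end{lemma}

\begin{proof}
For a finite set $A\subset\Z$, let $\Lambda_A=\{x\in R\Z:\ x\ge\max A+R\}$, with $\Lambda_\varnothing=R\Z$. We prove by induction on $|A|$ that
\[
\Phi(A\cup W)=0\qquad\text{for all } W\subset\Lambda_A\text{ with }|A|+|W|=k\,.
\]
The case $A=\varnothing$ is the assumption, and the case $|A|=k$ is the lemma. In the inductive step we use \eqref{topeq} for $X=A\cup W\cup\{j\}$ with $j\in\Lambda_A\setminus W$. The terms $\Phi(X\setminus l)$ with $l\in A$ vanish by the induction hypothesis.

Suppose $W\ne\varnothing$, and take $j=\max W+R$. Each $l\in W$ is at distance at least $R$ from the rest of $X$. The site $j$ is at distance at least $2R$ from every point of $X\setminus j$ except $\max W$. So \eqref{upper} and \eqref{lower} give
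\[
\|\Phi(A\cup W)\|\le2k\sum_{l\in W}\|\Phi(X\setminus l)\|\,.
\]
Let $\psi(x)$ be the maximum of $\|\Phi(A\cup W)\|$ over the sets $W\subset\Lambda_A$ of the given size with $\max W=x$. Then $\psi(x)\le2k^2\psi(x+R)$. Since $A\ne\varnothing$, quasi-locality gives $\psi(x+pR)=O(\eps^p)$ as $p\to\infty$. As $2k^2\eps<1$, we get $\psi=0$.

Suppose $W=\varnothing$. The equation is then $[H_j^X,\Phi(A)]=0$. Expand $P_{ij}$ in matrix units at site $j$. We find that $\Phi(A)$ commutes with $\sum_{i\in A}J(j-i)E^{(i)}$ for every $E\in\g$. Taking iterated commutators, it commutes with $\sum_{i\in A}J(j-i)^pE^{(i)}$ for all $p\ge1$. The numbers $J(j-i)$, $i\in A$, are distinct and nonzero. So $\Phi(A)$ commutes with each $E^{(i)}$ and is a scalar. It is traceless, hence zero.
\end{proof}

Thus, after subtracting a multiple of $Q_k$, we are left with a quasi-local $(k-1)$-body charge. Theorem \ref{complete} follows by induction on $k$. \qed

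\section{The Heisenberg limit}

\subsection{}
Let $H^{\rm Heis}=\sum_iP_{i,i+1}$ and $q=e^{-\alpha}$. Put $\widetilde Q_k=(2\alpha)^{-k}Q_k$. Since $Q_k$ is homogeneous of degree $k$ in $f_\infty$, this amounts to replacing $f_\infty(r)$ by $q^r/(1-q^{2r})$.

\begin{theorem}\label{heis}
Let $I$ be a local $k$-body charge of $H^{\rm Heis}$ with zero one-body part. Then there are polynomials $b_2,\dots,b_k$ such that
\[
\lim_{q\to0}\ \sum_{j=2}^kb_j(q^{-1})\,\widetilde Q_j=I
\]
in the norm $\sup_Ye^{\mu\diam Y}\|\Phi(Y)\|$, for every $\mu>0$. Any local charge of $H^{\rm Heis}$ differs from such an $I$ by a component of the total spin.
\end{theorem}

In particular, this covers all logarithmic derivatives of the Heisenberg transfer matrix, which are local by \cite{L}.

\begin{proof}
Let $q$ be complex with $|q|\le1/2$. By \eqref{rec} and \eqref{prod}, the coefficient of $\gamma$ in $\widetilde Q_j$ is holomorphic in $q$ and bounded by $C_j|q|^{2\diam\gamma}$. So $\widetilde Q_j$ is holomorphic near $q=0$ with respect to each of the stated norms, and its Taylor coefficients are local.

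Let $\ell_i(\Phi)$ be the inner product of $\Phi(\{1,\dots,i\})$ with $N_i$. Start with $F_j=\widetilde Q_j$ for $2\le j\le k$, and consider $\delta(q)=\det(\ell_i(F_j))_{i,j=2}^k$. The matrix is triangular, so $\delta\not\equiv0$ by Lemma \ref{top}.

If there is a relation $\sum_i\kappa_iF_i(0)=0$ with $\kappa_j=1$, replace $F_j$ by $q^{-1}\sum_i\kappa_iF_i$. This preserves holomorphy and divides $\delta$ by $q$, so it can be done only finitely many times. We arrive at combinations $F_2,\dots,F_k$ of the $\widetilde Q_j$, with coefficients in $\C[q^{-1}]$, whose values at $q=0$ are linearly independent.

These values are local. They commute with $H^{\rm Heis}=-\lim q^{-2}\widetilde Q_2$. Being $SU(m)$-invariant, they have no one-body part. Together with the total spin, they span a space of dimension $k-1+\dim\g$.

On the other hand, Proposition \ref{small} applies to the nearest-neighbour coupling and to any local interaction. By induction on $k$, the local $k$-body charges of $H^{\rm Heis}$ form a space of dimension at most $k-1+\dim\g$. So the two spaces coincide.
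\end{proof}

\section{Explicit examples}\label{ex}

\subsection{}
For finite or infinite $n$, formula \eqref{Q} gives
\begin{equation}\label{Q3}
Q_3=-\sum_{i<j<l}f_n(j-i)f_n(l-j)f_n(l-i)\,[P_{ij},P_{jl}]\,.
\end{equation}
This is Inozemtsev's cubic operator \cite{I1} with the spectral parameter at a half-period.

To compare with \cite{C24}, let $a+b+c=0$, and put
\[
F=\zeta(a)+\zeta(b)+\zeta(c)\,,\qquad F_3=F^3+\tfrac12\bigl(\wp'(a)+\wp'(b)+\wp'(c)\bigr)\,.
\]
Up to normalisation, $F$ and $F_3$ are the couplings of the two charges found in \cite[Section 6]{C24}. Let $n\to\infty$ and then move the three sites apart. Since $F^2=\wp(a)+\wp(b)+\wp(c)$, we get $|F|\to\alpha$ and $|F_3|\to\alpha^3$. So neither charge is quasi-local.

The Laurent expansion at $z=0$ shows that $\phi(z,a)\phi(z,b)\phi(z,c)=-\frac12\wp'(z)+F\wp(z)-\frac13F_3$. Hence
\[
f_n(a)f_n(b)f_n(c)=\wp(n/2)F-\tfrac13F_3\,.
\]
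Thus $Q_3$ is the combination of the two charges in which the constant tails cancel.

\subsection{}
With $\rho=\sum_{j\ne0}J_n(j)$, the next charge is
\[
Q_4=\sum_{|\gamma|=4}f_\gamma\,\gamma-\sum_{i<j}J_n(i-j)^2P_{ij}+2\rho H_n\,.
\]
On the infinite chain, as $\alpha\to\infty$,
\[
\frac{Q_4+(J_\infty(1)-2\rho)H}{(2\alpha)^4q^6}\ \longrightarrow\ \sum_i\Bigl(P_{i,i+2}-\bigl[[P_{i,i+1},P_{i+1,i+2}],P_{i+2,i+3}\bigr]\Bigr)\,,
\]
which is the four-spin Heisenberg charge.

\begin{remark}
Up to signs, the coefficients of the numerator $M(v^2)Q(v)$ in \eqref{Q} are Inozemtsev's operators \cite[(18)--(20)]{I3} at the same half-period. The one of order four is $Q_4+\frac12n\rho\,Q_2$, whose couplings grow linearly in $n$. Division by $M$ removes such disconnected terms at every order.
\end{remark}

\section{An application to transport}

\subsection{}
Write $J=J_\infty$ and $\chi_{ijl}=\ii[P_{ij},P_{jl}]\in\g^{\otimes3}$. Note that $\chi_{ijl}$ is invariant under cyclic permutations of $i,j,l$, and that $\|\chi_{ijl}\|^2=2(1-m^{-2})$.

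The energy current is the formal commutator $\cJ=\ii\,[H,\sum_{i<j}\frac{i+j}2J(i-j)P_{ij}]$. Collecting the terms on each triple of sites gives
\[
\cJ=\sum_{i<j<l}w(j-i,l-j)\,\chi_{ijl}\,,
\]
where
\[
w(a,b)=\tfrac a2J(b)\bigl(J(a)-J(a+b)\bigr)+\tfrac b2J(a)\bigl(J(b)-J(a+b)\bigr)>0\,.
\]
By \eqref{Q3}, the charge $\mathcal K=-\ii Q_3$ has the same form, with $w$ replaced by
\[
y(a,b)=f_\infty(a)f_\infty(b)f_\infty(a+b)>0\,.
\]

Let $\theta_t$ be the time evolution generated by $H$ on the $C^*$-algebra of the infinite chain \cite[Theorem 6.2.4]{BR}. It preserves $\tr$, which is the infinite-temperature state. For an interaction $\Phi$, put $\Phi_N=\sum_{Y\subset[1,N]}\Phi(Y)$. Up to normalisation, the Drude weight is the $T\to\infty$ limit of the left-hand side of \eqref{mazur} below.

\begin{theorem}\label{drude}
The current $\cJ$ does not commute with $H$. Nevertheless, for every $T>0$,
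\begin{equation}\label{mazur}
\liminf_{N\to\infty}\frac1N\Bigl\|\frac1T\int_0^T\theta_t(\cJ_N)\,dt\Bigr\|^2\ \ge\ 2(1-m^{-2})\,\frac{\bigl(\sum_{a,b\ge1}w(a,b)y(a,b)\bigr)^2}{\sum_{a,b\ge1}y(a,b)^2}\ >\ 0\,.
\end{equation}
\end{theorem}

\begin{proof}
The current is quasi-local. If it were a charge, Theorem \ref{complete} would make $w/y$ constant. But $w(a,a)/y(a,a)\sim2\alpha a$ as $a\to\infty$.

The inequality is Mazur's bound \cite{M}, with the infinite-volume limit taken first, as in \cite{IP}. We claim that $\|[H,\mathcal K_N]\|$ is bounded in $N$. Consider the components of $[H,\mathcal K_N]$ whose leftmost site is $i$. If $i\notin[1,N]$, they come from terms that involve both $i$ and a site of $[1,N]$. If $i\in[1,N]$, we use $[H,\mathcal K_N]=-[H,\mathcal K-\mathcal K_N]$, and they come from terms that involve both $i$ and a site outside $[1,N]$. In both cases their total norm is exponentially small in the distance from $i$ to $\{0,N\}$. Summing over $i$ proves the claim.

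It follows that $\|\theta_t(\mathcal K_N)-\mathcal K_N\|\le C|t|$. Since $\|\cJ_N\|=O(\sqrt N)$, the time average $\overline{\cJ}_N$ in \eqref{mazur} satisfies
\[
\tr(\mathcal K_N\overline{\cJ}_N)=\tr(\mathcal K_N\cJ_N)+O(T\sqrt N)\,.
\]
The $\chi_{ijl}$ on different triples are orthogonal. So $N^{-1}\tr(\mathcal K_N\cJ_N)$ and $N^{-1}\|\mathcal K_N\|^2$ tend to $2(1-m^{-2})\sum wy$ and $2(1-m^{-2})\sum y^2$, respectively. The Cauchy--Schwarz inequality gives \eqref{mazur}.
\end{proof}

For a numerical study of transport in long-range chains, including Inozemtsev's, see \cite{AK}.

\begin{thebibliography}{EFMV}

\bibitem[AK]{AK} S. Anand, J. Kemp, J. Wei, C. D. White, M. P. Zaletel, N. Y. Yao, \emph{Robustness of Kardar--Parisi--Zhang-like transport in long-range interacting quantum spin chains}, arXiv:2602.15933.

\bibitem[BR]{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

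\bibitem[BFV]{BFV} V. Buchstaber, G. Felder, A. Veselov, \emph{Elliptic Dunkl operators, root systems, and functional equations}, Duke Math. J. 76 (1994), 885--911.

\bibitem[C19]{C19} O. Chalykh, \emph{Quantum Lax pairs via Dunkl and Cherednik operators}, Comm. Math. Phys. 369 (2019), 261--316.

\bibitem[C24]{C24} O. Chalykh, \emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem[CM]{CM} O. Chalykh, M. Matushko, \emph{$R$-matrix Dunkl operators and spin Calogero--Moser system}, arXiv:2509.18989.

\bibitem[DI]{DI} J. Dittrich, V. I. Inozemtsev, \emph{The commutativity of integrals of motion for quantum spin chains and elliptic functions identities}, Regul. Chaotic Dyn. 13 (2008), 19--26.

\bibitem[EFMV]{EFMV} P. Etingof, G. Felder, X. Ma, A. Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra 329 (2011), 107--129.

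\bibitem[GM]{GM} M. P. Grabowski, P. Mathieu, \emph{Structure of the conservation laws in integrable spin chains with short range interactions}, Ann. Phys. 243 (1995), 299--371.

\bibitem[HL]{HL} O. J. Heilmann, E. H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem[IP]{IP} E. Ilievski, T. Prosen, \emph{Thermodynamic bounds on Drude weights in terms of almost-conserved quantities}, Comm. Math. Phys. 318 (2013), 809--830.

\bibitem[I1]{I1} V. I. Inozemtsev, \emph{On the connection between the one-dimensional $S=1/2$ Heisenberg chain and Haldane--Shastry model}, J. Stat. Phys. 59 (1990), 1143--1155.

\bibitem[I2]{I2} V. I. Inozemtsev, \emph{Invariants of linear combinations of transpositions}, Lett. Math. Phys. 36 (1996), 55--63.

\bibitem[I3]{I3} V. I. Inozemtsev, \emph{Integrable Heisenberg--van Vleck chains with variable range exchange}, arXiv:hep-th/0201001.

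\bibitem[J]{J} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974), 107--112.

\bibitem[KM]{KM} A. N. Kirillov, T. Maeno, \emph{Braided differential structure on Weyl groups, quadratic algebras and elliptic functions}, arXiv:0709.4599.

\bibitem[KL]{KL} R. Klabbers, J. Lamers, \emph{Modular families of elliptic long-range spin chains from freezing}, arXiv:2507.13104.

\bibitem[L]{L} M. L\"uscher, \emph{Dynamical charges in the quantized renormalized massive Thirring model}, Nucl. Phys. B 117 (1976), 475--492.

\bibitem[M]{M} P. Mazur, \emph{Non-ergodicity of phase functions in certain systems}, Physica 43 (1969), 533--545.

\bibitem[OS]{OS} T. Oshima, H. Sekiguchi, \emph{Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo 2 (1995), 1--75.

\bibitem[P]{P} A. P. Polychronakos, \emph{Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. 70 (1993), 2329--2331.

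\bibitem[Sh]{Sh} N. Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, EPL 128 (2019), 17002.

\bibitem[TH]{TH} J. C. Talstra, F. D. M. Haldane, \emph{Integrals of motion of the Haldane--Shastry model}, J. Phys. A 28 (1995), 2369--2377.

\end{thebibliography}

\end{document}
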